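\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Zeros of Hecke $L$-Functions]
{Zeros of Hecke $L$-Functions and an Affine \\ Weyl Group Multiple Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiple Dirichlet series attached to affine root systems are expected to continue meromorphically to the interior of the Tits cone. This expectation is known to bear on moments of $L$-functions. In this paper, we show that it also constrains their zeros. We compute a residue of the series of type $A_2^{(2)}$ formed with sextic residue symbols, and find in it the reciprocal of an arbitrary Hecke $L$-function. We deduce that the expected continuation would force the non-real zeros of all Hecke $L$-functions, of every infinity type, to have real part at most $3/5$. The continuation itself is not proved here.
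\end{abstract}

\maketitle

\section*{Introduction}

A Weyl group multiple Dirichlet series is built from $n$-th order Gauss sums and a root system, and has the Weyl group as its group of functional equations. For a finite root system it is meromorphic everywhere \cite{BBCFH, BBF, CG}. For a Kac-Moody root system, Lee and Zhang \cite{LZ} defined the series over number fields and continued it to a convex subset of the Tits cone. In the affine case one expects it to reach the whole interior of the cone. Over rational function fields there is a good deal of evidence for this, in the work of Bucur and Diaconu \cite{BD}, Whitehead \cite{Wh}, and Diaconu, Pa\c{s}ol and Popa \cite{DPP}. Over number fields the problem is open, and it is natural to ask what its solution would imply. The consequences that have been studied, beginning with Diaconu, Goldfeld and Hoffstein \cite{DGH}, concern moments of $L$-functions, and hence their size. Here we ask whether it says anything about the location of their zeros.

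Gauss sums have recently been used to locate zeros by another route. The manuscripts \cite{OAI} prove that the $L$-functions of finite-order Hecke characters of $\mathbb Q(\sqrt{-3})$ do not vanish for $\re s>7/8$; see \cite{Liu} for other fields. They use a Gauss-Jacobi identity to exchange the M\"obius function for a coefficient of the cubic theta function \cite{Pat}, and we use the same identity. A proof of the Riemann hypothesis for Dirichlet $L$-functions has since been announced by Alp\"oge. For characters of infinite order much less is available. The account in \cite{Sono} records only a zero-free half-plane, claimed by Rubinstein and Restrepo Borrero, for the infinity types $\pm1$ over $\mathbb Q(\sqrt{-3})$.

In this paper, we consider the series $Z(s_1,s_2;\eta)$ of type $A_2^{(2)}$ with $n=6$, twisted in its second variable by a Hecke character $\eta$. The tube over the interior of its Tits cone is given by $\re(s_1+2s_2)>3$. We prove that the residue of $Z$ along $s_1=4/3$ is $1/L(s_2-1/3,\kappa\eta)$, where $\kappa$ is a Jacobi sum character, multiplied by factors whose zeros can be located (Theorem \ref{thm-residue}). Now suppose that the normalized series continue to $\re(s_1+2s_2)>3+\lambda$, with poles only on lines given by real equations, as the root hyperplanes are. We show that the non-real zeros of all Hecke $L$-functions then satisfy
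\[ \re s\le \max\{(1+\lambda)/2,\ 3/5\} \]
(Theorem \ref{thm-main}). Thus any $\lambda<1$ confines these zeros to a fixed half-plane, and the expected value $\lambda=0$ gives the bound $3/5$.

Residues of series of finite type were related to $L$-functions by Brubaker and Bump \cite{BBres}. In our affine case the bilinear form has rank one, and at the cubic pole all the residue symbols cancel, which leaves an Euler product. The main work is to control its local factors throughout the Tits cone, because the theta coefficients at high prime powers are large. We do this with a lower bound for the order of vanishing of the local coefficients as the norm of the prime tends to infinity.

We should say plainly what is not achieved. The residue formula and the implication are proved, but the continuation is not, and so no new unconditional zero-free region is obtained. Moreover, the implication falls short of the Riemann hypothesis. We cannot exclude real zeros, nor certain exact coincidences between zeros of two different $L$-functions. The second part of Theorem \ref{thm-main} shows that, for non-real zeros, these coincidences are the only obstacle.

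The paper has five sections. The first sets up the root system and the Gauss sums. In Section 2, we construct the local coefficients and estimate them. In Section 3, we evaluate the residues of the cubic Kubota series. The multiple Dirichlet series is defined in Section 4, where its residue is computed. In the last section, we draw the consequences for zeros.

\section{Preliminaries}

Our reference for root systems is \cite{Kac}. We take
\[ A=\begin{pmatrix}2&-1\\-4&2\end{pmatrix},\qquad B=\begin{pmatrix}4&-2\\-2&1\end{pmatrix}, \]
so that $A$ is of type $A_2^{(2)}$ and $B$ is a symmetrization of $A$. Let $\alpha_1,\alpha_2$ be the simple roots and $Q_+=\mathbb Z_{\ge0}\alpha_1+\mathbb Z_{\ge0}\alpha_2$. For $\beta=k\alpha_1+l\alpha_2$ we put
\[ d(\beta)=k+l,\qquad v(\beta)=l-2k. \]
The bilinear form given by $B$ is $(\beta,\beta')=v(\beta)v(\beta')$, and its radical is spanned by $\delta=\alpha_1+2\alpha_2$. Write $b_i=(\alpha_i,\alpha_i)$, so that $b_1=4$ and $b_2=1$, and let $\ell_i(\beta)=-2(\beta,\alpha_i)/b_i$. Then
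\[ \ell_1(\beta)=v(\beta),\qquad \ell_2(\beta)=-2v(\beta). \]
The set $\Phi^{\rm re}_+$ of positive real roots consists of the $\alpha=k\alpha_1+l\alpha_2\in Q_+$ with $v(\alpha)=\pm1$, and those with $v(\alpha)=\pm2$ and $k$ odd. We set $m(\alpha)=6$ in the first case and $m(\alpha)=3$ in the second, and write $m_i=m(\alpha_i)$.

\medskip

Let $F$ be a number field containing the twelfth roots of unity, and fix an embedding of them into $\mathbb C$. Let $S$ be a finite set of places which includes the infinite places and those ramified over $\mathbb Q$, and for which the ring $\mathfrak o_S$ of $S$-integers is principal. Put $F_S=\prod_{w\in S}F_w$ and $|a|=\#(\mathfrak o_S/a\mathfrak o_S)$. Let $\psi$ be an additive character of $F_S$ for which $\mathfrak o_S$ is its own annihilator. We denote by $\leg ab$ the sixth power residue symbol and by $(\ ,\ )_S$ the product of the sixth order Hilbert symbols at the places of $S$.

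The pairing $(\ ,\ )_S$ on $F_S^\times/F_S^{\times6}$ is nondegenerate, and it is alternating because $-1$ is a sixth power. The group $\Omega=\mathfrak o_S^\times F_S^{\times6}$ is maximal isotropic \cite{BB}. Treating the $2$-part and the $3$-part separately, we can choose a maximal isotropic subgroup $V$ with
\[ \Omega V=F_S^\times,\qquad \Omega\cap V=F_S^{\times6}. \]
For each prime ideal of $\mathfrak o_S$ we fix a generator $p\in V$, and we let $\mathcal I$ be the monoid that these generate. Thus $\mathcal I$ contains one generator of each nonzero ideal. The reciprocity law gives $\leg ab=\leg ba$ for coprime $a,b\in\mathcal I$. The characters of $V/F_S^{\times6}\cong F_S^\times/\Omega$ define ray class characters unramified outside $S$.

For $m\in\mathfrak o_S$, $a\in\mathcal I$ and $t\in\mathbb Z$, let
\[ g(m,a;t)=\sum_{x\in(\mathfrak o_S/a)^\times}\leg xa^t\psi\left(\frac{mx}a\right). \]
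If $m'$ is prime to $a$, then $g(mm',a;t)=\leg{m'}a^{-t}g(m,a;t)$. For $m=\prod p^{\ell_p}$ and $a=\prod p^{j_p}$, the Chinese remainder theorem and reciprocity therefore give
\begin{equation}\label{eqn-gauss}
g(m,a;t)=\prod_p g(p^{\ell_p},p^{j_p};t)\prod_{\{p,p'\}}\leg p{p'}^{t(2j_pj_{p'}-j_p\ell_{p'}-j_{p'}\ell_p)},
\end{equation}
where $\{p,p'\}$ runs over unordered pairs of distinct primes. For $6\nmid j$ we put $G_j(p)=|p|^{-1/2}g(1,p;j)$. Then $|G_j(p)|=1$ and $G_j(p)G_{-j}(p)=1$.

Let $\mathcal X$ be the group of unitary Hecke characters of $F$ that are trivial on the positive real numbers, embedded diagonally at the infinite places. Any Hecke character is an element of $\mathcal X$ times a power of the norm, so this normalization only fixes the origin of the variable $s$. For $\chi\in\mathcal X$, the only possible pole of $L(s,\chi)$ is at $s=1$. Let $\mathcal X_S$ be the subgroup of characters unramified outside $S$, and let $L_S(s,\chi)$ be the $L$-function with the factors at $S$ removed. In $\re s>0$ it has the same zeros as $L(s,\chi)$.

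\begin{Lem}\label{lem-hecke}
There are $\epsilon,\kappa,\kappa'\in\mathcal X_S$ such that, for every prime $p\in\mathcal I$,
\[ G_3(p)=\epsilon(p),\qquad G_1(p)G_2(p)=-\kappa(p),\qquad G_2(p)^3=-\kappa'(p). \]
\end{Lem}

\begin{proof}
Put $\epsilon(a)=|a|^{-1/2}\sum_{x\bmod a}\psi(x^2/a)$, so that $\epsilon(p)=G_3(p)$ and $\epsilon(1)=1$. By the product formula of \cite{We2}, $\epsilon(a)$ is the product over $w\in S$ of the Weil indices of $x\mapsto\psi_w(x^2/a)$. This product depends only on the class of $a$ modulo $F_S^{\times2}$, and it is multiplicative up to the quadratic Hilbert symbol. That symbol is trivial on $V$, so $\epsilon$ comes from a character of $V/F_S^{\times6}$.

Next suppose that $6$ divides none of $i$, $j$ and $i+j$. Then $G_i(p)G_j(p)=|p|^{-1/2}J_{ij}(p)G_{i+j}(p)$, where $J_{ij}(p)$ is a Jacobi sum. By \cite{We1} and the Hasse-Davenport relation, $p\mapsto-J_{ij}(p)$ is an algebraic Hecke character, unramified at the primes not dividing $6$. Its unitary part $\kappa_{ij}$ lies in $\mathcal X_S$. Since $G_2(p)G_4(p)=1$, we may take $\kappa=\epsilon\kappa_{12}$ and $\kappa'=\kappa_{22}$.
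\end{proof}

\section{The Local Coefficients}

In this section, we construct the generating function of the coefficients at one prime. We treat $|p|^{-1/2}$ and the Gauss sums as variables, so that one power series serves for all primes.

\medskip

Let $\Gamma\cong\mathbb Z^2\times\mathbb Z/2\mathbb Z$ be the abelian group generated by symbols $G_j$, for $j$ a nonzero residue modulo $6$, with the relations $G_jG_{-j}=1$. Let $\mathcal R=\mathbb Z[\Gamma][u]$. For $f\in\mathcal R$, we denote by $\ord f$ the order of vanishing at $u=0$, and by $\|f\|$ the sum of the absolute values of the coefficients. We grade $\mathcal R$ by $\mathbb Z/3\mathbb Z$, giving $G_j$ degree $j$ and $u$ degree $0$. For a prime $p$, let $f\mapsto f_p$ be the specialization $u\mapsto|p|^{-1/2}$, $G_j\mapsto G_j(p)$. Clearly $|f_p|\le\|f\|$.

Put $\gamma(j)=uG_j$ if $6\nmid j$, and $\gamma(j)=-u^2$ if $6\mid j$. For $i=1,2$ and $\ell\ge0$, define
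\[ K_{i,\ell}(X)=\sum_jK_{i,\ell}[j]X^j=1+(1-u^2)\sum_{\substack{0<j\le\ell\\ m_i\mid j}}X^j+\gamma\big(b_i(\ell+1)\big)X^{\ell+1}. \]
The usual evaluation of Gauss sums to prime power moduli reads
\begin{equation}\label{eqn-K}
g(p^\ell,p^j;b_i)=|p|^j\,K_{i,\ell}[j]_p .
\end{equation}
We write $\mathbf X^\beta=X_1^kX_2^l$ for $\beta=k\alpha_1+l\alpha_2$.

\begin{Def}\label{def-adm}
A power series $N=\sum_{\beta\in Q_+}h(\beta)\mathbf X^\beta$ over $\mathcal R$ with $h(0)=1$ is {\em admissible} if the following conditions hold.
\begin{enumerate}
\item For $i=1,2$ there are $c_i(\beta)\in\mathcal R$ such that
\[ N=\sum_{\beta\in Q_+,\ \ell_i(\beta)\ge0}c_i(\beta)\,\mathbf X^\beta K_{i,\ell_i(\beta)}(X_i). \]
\item There is a constant $C_0$ such that, for each $k\ge1$, the element $h(k\delta)$ is divisible by $u$, is homogeneous of degree $0$, and satisfies $\|h(k\delta)\|\le C_0^k$.
\end{enumerate}
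\end{Def}

We set $c_i(\beta)=0$ unless $\beta\in Q_+$ and $\ell_i(\beta)\ge0$. The next lemma is the analogue for $A_2^{(2)}$ of the uniqueness results in \cite{BD, Wh}.

\begin{Lem}\label{lem-exist}
For each choice of $h(k\delta)\in\mathcal R$, $k\ge1$, there is exactly one series $N$ with $h(0)=1$ satisfying Condition (1), and the $c_i(\beta)$ are unique. In particular, the choice $h(k\delta)=0$ gives an admissible series $N_0$.
\end{Lem}

\begin{proof}
Condition (1) says that, for all $\beta\in Q_+$ and $i=1,2$,
\begin{equation}\label{eqn-rec}
h(\beta)=c_i(\beta)+\sum_{j\ge1}c_i(\beta-j\alpha_i)\,K_{i,\ell_i(\beta-j\alpha_i)}[j].
\end{equation}
We solve these equations by induction on $d(\beta)$. If $v(\beta)\ne0$, then $\ell_i(\beta)<0$ for exactly one $i$. The equation for that index determines $h(\beta)$, and the equation for the other index $i'$ determines $c_{i'}(\beta)$. If $v(\beta)=0$, then $h(\beta)$ is given, and the two equations determine $c_1(\beta)$ and $c_2(\beta)$.
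\end{proof}

\begin{Rmk}
Condition (1) is the local functional equation of \cite{CG, LZ}, written in a basis of its solutions. It is preserved under multiplication by power series in $\mathbf X^\delta$, so by the lemma any two solutions differ by such a factor. This is the familiar ambiguity at the imaginary roots. Condition (2) normalizes it in the spirit of the dominance axiom of \cite{Wh}. Everything below holds for each admissible $N$.
\end{Rmk}

\begin{Prop}\label{prop-est}
Let $N$ be admissible. There is a constant $C$ such that, if $0\ne\beta\in Q_+$ and $f$ is one of $h(\beta)$, $c_1(\beta)$, $c_2(\beta)$, then $f$ is homogeneous of degree $v(\beta)^2$ and
\[ \ord f\ge\max\{1,\ |v(\beta)|/2\},\qquad \|f\|\le C^{d(\beta)}. \]
\end{Prop}

\begin{proof}
We use induction on $d(\beta)$, starting from $c_i(0)=1$. By the proof of Lemma \ref{lem-exist} and Condition (2), it is enough to check the degree and the order of each nonzero term of the sum in \eqref{eqn-rec}. Put $\beta'=\beta-j\alpha_i$ and $\ell=\ell_i(\beta')\ge0$. Then $\ell_i(\beta)=\ell-2j$ and
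\begin{equation}\label{eqn-norm}
v(\beta)^2=v(\beta')^2+b_ij(j-\ell).
\end{equation}

Suppose first that $1\le j\le\ell$ and $m_i\mid j$. The term is $(1-u^2)c_i(\beta')$, and it has the right degree by \eqref{eqn-norm}, since $6\mid b_ij$. We have $\beta'\neq0$ because $\ell\ge1$, and $|v(\beta)|\le|v(\beta')|$ because $|\ell-2j|\le\ell$. So it has the right order as well.

The remaining case is $j=\ell+1$. The term is $\gamma(b_ij)c_i(\beta')$, and \eqref{eqn-norm} again gives its degree. Here $\ell_i(\beta)=-\ell-2$, so $|v(\beta)|\le|v(\beta')|+2$. The factor $\gamma(b_ij)$ is divisible by $u$, so the term has order at least $1+|v(\beta')|/2$, which suffices.

Finally, let $a_r$ be the largest value of $\|f\|$ for $d(\beta)=r$, with $a_0=1$. Since $\|K_{i,\ell}[j]\|\le2$, two applications of \eqref{eqn-rec} give $a_r\le C_0^r+4\sum_{r'<r}a_{r'}$. Hence $a_r\le C^r$ with $C=\max\{2C_0,9\}$.
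\end{proof}

We now form the power series that will be the local factor of the residue. For $j\ge0$, let
\[ \theta(3j)=u^{-j},\qquad\theta(3j+1)=u^{-j}G_2,\qquad\theta(3j+2)=0, \]
and define
\begin{equation}\label{eqn-P}
P(t)=\sum_{l\ge0}\ \sum_{0\le k\le l/2}c_1(k\alpha_1+l\alpha_2)\,\theta(l-2k)\,t^l .
\end{equation}

\begin{Prop}\label{prop-P}
We have $P(t)=1+u\sum_{l\ge1}r_lt^l$, where each $r_l$ lies in $\mathcal R$, is homogeneous of degree $0$, and satisfies $\|r_l\|\le C_1^l$ for a constant $C_1$. Moreover, $r_1=G_1G_2$.
\end{Prop}

\begin{proof}
Consider a term of \eqref{eqn-P} with $l\ge1$, and put $v=l-2k$. Its order is at least $\max\{1,v/2\}-\lfloor v/3\rfloor$, which is positive. Its degree is $v^2$ if $v\equiv0$, and $v^2+2$ if $v\equiv1\pmod 3$; both are $0$ modulo $3$. For each $l\ge 1$ there are at most $l$ terms, each of norm at most $C^{3l/2}$. Lastly, \eqref{eqn-rec} gives $c_1(\alpha_2)=h(\alpha_2)=uG_1$, and $\theta(1)=G_2$.
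\end{proof}

\section{Rank-One Residues}

In this section, we recall what is needed about the Dirichlet series of cubic Gauss sums, and express its residue in our normalization.

\medskip

For $0\neq m\in\mathfrak o_S$ and $\re s>3/2$, let
\[ \mathcal D(s,m)=\sum_{a\in\mathcal I}g(m,a;4)\,|a|^{-s}. \]
The character $\leg\cdot a^4$ is cubic. The following theorem comes from the theory of Eisenstein series on the threefold cover of $GL_2$. Part (2) is the periodicity theorem, and Part (3) expresses the fact that the cubic theta function has a nonzero Fourier coefficient.

\begin{Thm}[\cite{KP, EP}; see also \cite{BB, HBP}]\label{thm-kubota}\hfill
\begin{enumerate}
\item The function $(s-4/3)\mathcal D(s,m)$ is holomorphic for $\re s>1$. On compact subsets of this half-plane it is $O(|m|^{A_0})$, with a constant $A_0$.
\item The residue $\varrho(m)$ of $\mathcal D(s,m)$ at $s=4/3$ satisfies $\varrho(mc^3)=\varrho(m)$ for $c\in\mathcal I$.
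\item The function $\varrho$ is not identically zero.
\end{enumerate}
\end{Thm}

In the references the sum is restricted to a coset of $F_S^{\times3}$, or is weighted by a function of the coset. Our series is a finite sum of the restricted ones. Conversely, each restricted series is a linear combination of the $\mathcal D(s,em)$ with $e\in\mathfrak o_S^\times$, because the functions $a\mapsto\leg ea^{-4}$ exhaust the cubic characters of $V/F_S^{\times6}$. So the formulations are equivalent.

The relations in the next lemma go back to Patterson \cite{Pat}. We derive them from Theorem \ref{thm-kubota}, since the exact exponents of the symbols are essential for us.

\begin{Lem}\label{lem-rel}
Let $p\in\mathcal I$ be a prime not dividing $m$, and let $q=|p|$. Then
\[ \varrho(mp)=q^{-1/6}\,G_2(p)\leg mp^4\varrho(m),\qquad\varrho(mp^2)=0. \]
\end{Lem}

\begin{proof}
Let $D_i$ be the part of $\mathcal D(s,mp^i)$ in which $p\nmid a$. It depends only on $i$ modulo $3$. For $p\nmid a$ we have
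\[ g(mp^\ell,p^ja;4)=g(mp^\ell,p^j;4)\,g(mp^\ell,a;4)\leg pa^{8j}=g(mp^\ell,p^j;4)\,g(mp^{\ell+j},a;4). \]
Put $x=q^{-s}$ and $y=g(m,p;4)$, so that $\bar y=q^{1/2}G_2(p)\leg mp^4$. Summing over $j$ and $a$, we obtain
\begin{align*}
\mathcal D(s,m)&=D_0+yxD_1,\\
\mathcal D(s,mp)&=D_1+q\bar yx^2D_0,\\
\mathcal D(s,mp^2)&=(1-q^2x^3)D_2,\\
\mathcal D(s,mp^3)&=\big(1+(q^3-q^2)x^3\big)D_0+q^3yx^4D_1,\\
\mathcal D(s,mp^5)&=(1+q^3x^3)(1-q^2x^3)D_2.
\end{align*}
At $s=4/3$ we have $x^3=q^{-4}$. The third and fifth equations give $\varrho(mp^5)=(1+q^{-1})\varrho(mp^2)$, so $\varrho(mp^2)=0$ by periodicity.

The first two equations have determinant $1-q^2x^3$, which is nonzero at $s=4/3$. Hence $D_0$ and $D_1$ have at most simple poles there, with residues $E_0$ and $E_1$, say. The equality $\varrho(mp^3)=\varrho(m)$ now becomes $yxE_1=E_0/q$, that is, $E_1=q^{-2/3}\bar yE_0$. Therefore $\varrho(m)=(1+q^{-1})E_0$ and $\varrho(mp)=q^{-2/3}\bar y(1+q^{-1})E_0$, as required.
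\end{proof}

By the lemma and Theorem \ref{thm-kubota}, there is a unit $e$ with $\varrho(e)\ne0$. We replace $\psi(x)$ by $\psi(ex)$, and {\em assume from now on that $\varrho(1)\ne0$}. Let $m=\prod p^{\ell_p}$, and let $T$ be the set of $p$ with $\ell_p\equiv1\pmod3$. Adding the primes one at a time, we find
\begin{equation}\label{eqn-rho}
\varrho(m)=\varrho(1)\prod_p|p|^{-\ell_p/6}\,\theta(\ell_p)_p\prod_{\{p,p'\}\subseteq T}\leg p{p'}^4 .
\end{equation}

\section{The Multiple Dirichlet Series and Its Residue}

In this section, we assemble the local coefficients into a double Dirichlet series, write it as a sum of the series $\mathcal D$, and factor its residue into Hecke $L$-functions.

\medskip

Fix an admissible $N$. For $a,b\in\mathcal I$, let $\beta_p=k_p\alpha_1+l_p\alpha_2$, where $k_p$ and $l_p$ are the exponents of $p$ in $a$ and $b$. We define
\begin{equation}\label{eqn-H}
H(a,b)=|ab|\prod_ph(\beta_p)_p\prod_{\{p,p'\}}\leg p{p'}^{2(\beta_p,\beta_{p'})}.
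\end{equation}
This is the twisted multiplicativity of \cite{BBF, CG, LZ} for the matrix $B$. For coprime $a$ and $b$ it gives $H(a,b)=g(1,a;4)\,g(1,b;1)\leg ab^{2}$. Given $\eta\in\mathcal X_S$, we put
\[ Z(\mathbf s;\eta)=\sum_{a,b\in\mathcal I}H(a,b)\,\eta(b)\,|a|^{-s_1}|b|^{-s_2},\qquad\mathbf s=(s_1,s_2). \]
Let $H_1(a,b)$ be defined by \eqref{eqn-H} with $c_1$ in place of $h$; it vanishes unless $a^2\mid b$. By Proposition \ref{prop-est}, both $H$ and $H_1$ are bounded by $|ab|^{1+\log_2C}$. In particular, $Z$ converges absolutely when $\re s_1$ and $\re s_2$ are large.

\begin{Lem}\label{lem-decomp}
There is a constant $A_1$ such that $(s_1-4/3)Z(\mathbf s;\eta)$ is holomorphic for $\re s_1>1$, $\re s_2>A_1$. In this region,
\begin{equation}\label{eqn-decomp}
Z(\mathbf s;\eta)=\sum_{\substack{a,b\in\mathcal I\\ a^2\mid b}}H_1(a,b)\,\eta(b)\,|a|^{-s_1}|b|^{-s_2}\,\mathcal D(s_1,b/a^2).
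\end{equation}
\end{Lem}

\begin{proof}
If $\ell=\ell_1(\beta)$ and $\ell'=\ell_1(\beta')$, then
\[ 2(\beta+j\alpha_1,\beta'+j'\alpha_1)=2(\beta,\beta')+4(2jj'-j\ell'-j'\ell). \]
We insert \eqref{eqn-rec}, with $i=1$, into \eqref{eqn-H} at every prime. Using this identity together with \eqref{eqn-gauss} and \eqref{eqn-K}, we get
\[ H(a,b)=\sum_{\substack{a=a'a''\\ a'^2\mid b}}H_1(a',b)\,g(b/a'^2,a'';4). \]
This proves \eqref{eqn-decomp} when both real parts are large. After multiplication by $s_1-4/3$, the right side converges locally uniformly in the stated region, by Theorem \ref{thm-kubota}~(1) and the inequality $|a|^2\le|b|$.
\end{proof}

On the line $s_1=4/3$ we use the coordinate $z$ given by $s_2=5/6+z$, so that $s_1+2s_2-3=2z$. For $\re z$ large, define
\[ R(z;\eta)=\varrho(1)^{-1}\operatorname*{Res}_{s_1=4/3}Z(s_1,5/6+z;\eta). \]

\begin{Prop}\label{prop-euler}
For $\re z$ large, we have $R(z;\eta)=\prod_pP_p\big(\eta(p)|p|^{-z}\big)$, where $P_p$ is the specialization of $P$ at $p$.
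\end{Prop}

\begin{proof}
We take residues term by term in \eqref{eqn-decomp} and apply \eqref{eqn-rho} with $m=b/a^2$, so that $\ell_p=v(\beta_p)$. In a nonzero term, every $\ell_p$ is $0$ or $1$ modulo $3$. The symbol $\leg p{p'}$ occurs in $H_1(a,b)$ with exponent $2\ell_p\ell_{p'}$. Modulo $6$, this exponent is $2$ if $p,p'\in T$ and is $0$ otherwise. In $\varrho(m)$ the symbol has exponent $4$ in the first case and $0$ in the second. Hence all the symbols cancel, and the sum is an Euler product. The term of its $p$-factor indexed by $\beta=k\alpha_1+l\alpha_2$ is, with $q=|p|$,
\[ q^{k+l}c_1(\beta)_p\,\eta(p)^l\,q^{-4k/3}\,q^{-l(5/6+z)}\,q^{-(l-2k)/6}\,\theta(l-2k)_p . \]
This equals $c_1(\beta)_p\,\theta(l-2k)_p\,(\eta(p)q^{-z})^l$.
\end{proof}

\begin{Thm}\label{thm-residue}
Let $\varepsilon>0$. There is a number $q_0$, depending only on $\varepsilon$ and $N$, with the following property. If $S$ contains all primes of norm at most $q_0$, then $R(z;\eta)$ is meromorphic for $\re z>\varepsilon$, and
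\[ R(z;\eta)=\frac{U(z)}{L_S(\frac12+z,\kappa\eta)}\ \prod_{\nu}L_S\big(\tfrac12+l_\nu z,\ \omega_\nu\eta^{l_\nu}\big)^{e_\nu}. \]
Here the product is finite, $l_\nu\ge2$ and $e_\nu$ are integers, $\omega_\nu\in\mathcal X_S$, and $U$ is holomorphic and nowhere zero for $\re z>\varepsilon$.
\end{Thm}

\begin{proof}
The elements of degree $0$ in $\Gamma$ form the subgroup generated by $G_3$, $G_1G_2$ and $G_2^3$. By Lemma \ref{lem-hecke}, each of them specializes to $\pm\omega(p)$, where the sign and $\omega\in\mathcal X_S$ do not depend on $p$. Let $\bar r_l\in\mathbb Z[\Gamma]$ be the value of $r_l$ at $u=0$, and fix an integer $M\ge1/(2\varepsilon)$. By Proposition \ref{prop-P}, we have $(\bar r_1)_p=-\kappa(p)$, and we can write
\[ \sum_{l=2}^M(\bar r_l)_p\,t^l=\sum_\nu e_\nu\,\omega_\nu(p)\,t^{l_\nu} \]
with data independent of $p$.

Let $q=|p|$ and $t=\eta(p)q^{-z}$, where $\re z>\varepsilon$. Choose $q_0$ so that $C_1q_0^{-\varepsilon}\le1/3$. For $q>q_0$ the series $P_p(t)$ converges, and $|P_p(t)-1|\le1/2$. Proposition \ref{prop-P} gives
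\[ \log P_p(t)=q^{-1/2}\sum_{l=1}^M(\bar r_l)_p\,t^l+O\big(q^{-1}|t|+q^{-1/2}|t|^{M+1}\big). \]
The error is $O(q^{-1-\varepsilon})$. On the other hand, the logarithm of the $p$-factor of $L_S(\frac12+lz,\omega\eta^l)$ is $q^{-1/2}\omega(p)t^l+O(q^{-1-2\varepsilon})$. By Proposition \ref{prop-euler}, the function $U$ defined by the formula of the theorem is therefore the exponential of a sum over $p$ of holomorphic functions that are uniformly $O(|p|^{-1-\varepsilon})$. This proves the theorem.
\end{proof}

\section{Zeros of Hecke $L$-Functions}

In this section, we state the expected continuation precisely and deduce its consequences for zeros. We have to include the normalizing factors attached to the real roots, because the series $Z$ itself is expected to have poles at their zeros.

\medskip

For $\lambda\ge0$, let
\[ \mathfrak X(\lambda)=\{\mathbf s\in\mathbb C^2\ |\ \re(s_1+2s_2)>3+\lambda\}. \]
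Then $\mathfrak X(0)$ is the tube over the interior of the shifted Tits cone. For $\alpha=k\alpha_1+l\alpha_2\in\Phi_+^{\rm re}$, put
\[ \zeta_\alpha(\mathbf s;\eta)=L_S\big(1+m(\alpha)(k(s_1-1)+l(s_2-1)),\ \eta^{m(\alpha)l}\big), \]
and define
\[ Z^*(\mathbf s;\eta)=Z(\mathbf s;\eta)\prod_{\alpha\in\Phi_+^{\rm re}}\zeta_\alpha(\mathbf s;\eta). \]
The real roots lie in finitely many classes modulo $\mathbb Z\delta$. Hence the product converges to a meromorphic function on $\mathfrak X(0)$, which is holomorphic where $\re s_1,\re s_2>1$.

At $\mathbf s=(4/3,5/6+z)$ the argument of $\zeta_\alpha$ is $1+m(\alpha)(lz-v(\alpha)/6)$. This is $m(\alpha)lz$ if $v(\alpha)>0$, and $2+m(\alpha)lz$ if $v(\alpha)<0$. By the list of roots in Section 1, the number $m(\alpha)l$ runs once through the positive multiples of $6$ in the first case, and once through the nonnegative multiples in the second. So the product restricts to
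\begin{equation}\label{eqn-W}
W(z;\eta)=\prod_{j\ge1}L_S(6jz,\eta^{6j})\ \prod_{j\ge0}L_S(2+6jz,\eta^{6j}).
\end{equation}

\begin{Def}
We call a meromorphic function on a domain in $\mathbb C^2$ {\em tame} if its polar set lies in a locally finite union of lines $a_1s_1+a_2s_2=a_0$ with $a_0,a_1,a_2\in\mathbb R$.

We say that $F$ has {\em property $\mathrm C(\lambda)$} if the following holds for some admissible $N$. For every $\lambda'>\lambda$ and every finite set of places $S_0$, there is a set $S\supseteq S_0$, with $V$ and $\psi$ as in Sections 1 and 3, such that $Z^*(\mathbf s;\eta)$ has a tame continuation to $\mathfrak X(\lambda')$ for all $\eta\in\mathcal X_S$.
\end{Def}

Property $\mathrm C(0)$ is what we mean by the expected continuation. It allows poles of any order along real translates of the root hyperplanes, for both real and imaginary roots, and it asks for no growth estimate.

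\begin{Prop}\label{prop-zero}
Let $\varepsilon>0$, and let $S$ contain all primes of norm at most the number $q_0$ of Theorem \ref{thm-residue}. Suppose that $Z^*(\mathbf s;\eta)$ has a tame continuation to $\mathfrak X(2\varepsilon)$. If
\[ L(\tfrac12+z_0,\kappa\eta)=0,\qquad\re z_0>\varepsilon,\qquad z_0\notin\mathbb R, \]
then one of the following holds:
\begin{enumerate}
\item[(a)] $L(\frac12+lz_0,\omega)=0$ for some integer $l\ge2$ and some $\omega\in\mathcal X_S$;
\item[(b)] $L(6jz_0,\eta^{6j})=0$ for some integer $j\ge1$.
\end{enumerate}
In particular, $\re z_0<1/4$.
\end{Prop}

\begin{proof}
Put $f=(s_1-4/3)Z^*$. The line $s_1=4/3$ meets $\mathfrak X(2\varepsilon)$ in the half-plane $\re z>\varepsilon$, which is an irreducible analytic set. By Lemma \ref{lem-decomp}, $f$ is holomorphic near the points of this half-plane with $\re z$ large. So the half-plane is not a component of the polar set of $f$. That set is of pure dimension one, and hence it lies in the union of the other lines with real equations. These meet $s_1=4/3$ only at real points. Therefore the restriction of $f$ to the half-plane is meromorphic, and is holomorphic at $z_0$.

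For $\re z$ large, the restriction equals $\varrho(1)W(z;\eta)R(z;\eta)$. By Theorem \ref{thm-residue} and \eqref{eqn-W}, this equality persists for $\re z>\varepsilon$. Since $\varrho(1)\ne0$, the pole of $1/L_S(\frac12+z,\kappa\eta)$ at $z_0$ must be cancelled by a zero of another factor. The function $U$ and the factors $L_S(2+6jz,\eta^{6j})$ have no zeros for $\re z>\varepsilon$. A factor with $e_\nu<0$ can vanish only at a pole of an $L$-function, and such a point is real. The remaining factors give (a) and (b). The last assertion holds because Hecke $L$-functions do not vanish for $\re s\ge1$.
\end{proof}

Let $\Theta_F\in[1/2,1]$ be the supremum of the real parts of the non-real zeros of $L(s,\chi)$, as $\chi$ runs over $\mathcal X$. We say that a non-real $z$ with $\re z>0$ is a {\em coincidence} if $L(\frac12+z,\chi)=L(6jz,\chi')=0$ for some $\chi,\chi'\in\mathcal X$ and some integer $j\ge1$.

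\begin{Thm}\label{thm-main}
Let $K$ be any number field, and let $F=K(\mu_{12})$.
\begin{enumerate}
\item If $F$ has property $\mathrm C(\lambda)$, then
\[ \Theta_F\le\max\Big\{\frac{1+\lambda}2,\ \frac35\Big\}. \]
\item If $F$ has property $\mathrm C(0)$ and there are no coincidences, then $\Theta_F=1/2$.
\end{enumerate}
Moreover, for every unitary Hecke character $\chi$ of $K$ that is trivial on the positive real numbers, the non-real zeros of $L(s,\chi)$ have real part at most $\Theta_F$.
\end{Thm}

\begin{proof}
Let $\chi\in\mathcal X$, and let $\frac12+z_0$ be a non-real zero of $L(s,\chi)$ with $\re z_0>\lambda/2$. Choose $\varepsilon$ with $\lambda/2<\varepsilon<\re z_0$. We apply property $\mathrm C(\lambda)$ with $\lambda'=2\varepsilon$, taking for $S_0$ the primes of norm at most $q_0$ and those at which $\chi$ ramifies. Then $\eta=\chi\kappa^{-1}$ lies in $\mathcal X_S$, and Proposition \ref{prop-zero} applies. The zeros in (a) and (b) are non-real. Hence $\re z_0\le\frac12(\Theta_F-\frac12)$ in Case (a), and $\re z_0\le\Theta_F/6$ in Case (b). Taking the supremum over $\chi$ and $z_0$, we obtain
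\[ \Theta_F-\frac12\le\max\Big\{\frac\lambda2,\ \frac12\Big(\Theta_F-\frac12\Big),\ \frac{\Theta_F}6\Big\}. \]
According to which entry is largest, this gives $\Theta_F\le(1+\lambda)/2$, $\Theta_F\le1/2$ or $\Theta_F\le3/5$. This proves (1). If there are no coincidences, Case (b) does not occur and the third entry can be dropped, which proves (2).

Finally, $F/K$ is abelian. For a character $\chi$ of $K$ as in the statement, we have $\chi\circ N_{F/K}\in\mathcal X$ and $L(s,\chi\circ N_{F/K})=\prod_\xi L(s,\chi\xi)$, where $\xi$ runs over the characters of $\mathrm{Gal}(F/K)$. No factor has a non-real pole, so a non-real zero of $L(s,\chi)$ is a zero of the product.
\end{proof}

\begin{Exa}
Let $E$ be the elliptic curve $y^2=x^3+k$ over $\mathbb Q$, with $L(s,E)$ normalized to have critical line $\re s=1/2$. Then $L(s,E)=L(s,\chi_E)=L(s,\bar\chi_E)$, where $\chi_E$ is a character of $\mathbb Q(\sqrt{-3})$ of infinity type $\pm1$. Take $F=\mathbb Q(\mu_{12})$. Up to a character of finite order, $\kappa$ is also the base change of a character of infinity type $\pm1$. After replacing $\chi_E$ by $\bar\chi_E$ if necessary, the character $\eta$ in the proof above therefore has finite order.

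Assume property $\mathrm C(0)$ and the Riemann hypothesis for finite-order characters of $F$. In Case (a) we get $\re z_0\le1/20$, and in Case (b) we get $\re z_0=1/(12j)$. Thus every non-real zero of $L(s,E)$ with real part greater than $11/20$ would lie on the line $\re s=7/12$.
\end{Exa}

\begin{Rmk}
Continuation to the fundamental chamber alone already has a consequence. Suppose that, for arbitrarily large $S$ and all $\eta\in\mathcal X_S$, the series $Z(\mathbf s;\eta)$ has a tame continuation to the region $\re s_1,\re s_2>1$. This region meets the line $s_1=4/3$ in $\re z>1/6$. The proof of Proposition \ref{prop-zero} applies with $\varepsilon=1/6$ and with $Z$ in place of $Z^*$. The factor $W$ is now absent, so only Case (a) occurs, and we obtain $\Theta_F\le2/3$.
\end{Rmk}

\begin{thebibliography}{BBCFH}

\bibitem[BB1]{BB} B. Brubaker and D. Bump, {\em On Kubota's Dirichlet series}, J. Reine Angew. Math. 598 (2006).

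\bibitem[BB2]{BBres} B. Brubaker and D. Bump, {\em Residues of Weyl group multiple Dirichlet series associated to $\widetilde{GL}(n+1)$}, Proc. Sympos. Pure Math. 75 (2006).

\bibitem[BBCFH]{BBCFH} B. Brubaker, D. Bump, G. Chinta, S. Friedberg and J. Hoffstein, {\em Weyl group multiple Dirichlet series I}, Proc. Sympos. Pure Math. 75 (2006).

\bibitem[BBF]{BBF} B. Brubaker, D. Bump and S. Friedberg, {\em Weyl group multiple Dirichlet series II. The stable case}, Invent. Math. 165 (2006).

\bibitem[BD]{BD} A. Bucur and A. Diaconu, {\em Moments of quadratic Dirichlet $L$-functions over rational function fields}, Mosc. Math. J. 10 (2010).

\bibitem[CG]{CG} G. Chinta and P. Gunnells, {\em Constructing Weyl group multiple Dirichlet series}, J. Amer. Math. Soc. 23 (2010).

\bibitem[DGH]{DGH} A. Diaconu, D. Goldfeld and J. Hoffstein, {\em Multiple Dirichlet series and moments of zeta and $L$-functions}, Compositio Math. 139 (2003).

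\bibitem[DPP]{DPP} A. Diaconu, V. Pa\c{s}ol and A. Popa, {\em Quadratic Weyl group multiple Dirichlet series of type $D_4^{(1)}$}, preprint, 2021.

\bibitem[EP]{EP} C. Eckhardt and S. J. Patterson, {\em On the Fourier coefficients of biquadratic theta series}, Proc. London Math. Soc. (3) 64 (1992).

\bibitem[HP]{HBP} D. R. Heath-Brown and S. J. Patterson, {\em The distribution of Kummer sums at prime arguments}, J. Reine Angew. Math. 310 (1979).

\bibitem[Kac]{Kac} V. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KP]{KP} D. Kazhdan and S. J. Patterson, {\em Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem[LZ]{LZ} K.-H. Lee and Y. Zhang, {\em Weyl group multiple Dirichlet series for symmetrizable Kac-Moody root systems}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[Liu]{Liu} B. Liu, {\em Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

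\bibitem[OAI]{OAI} OpenAI, {\em The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, and {\em The Quasi-Riemann Hypothesis (alternate $11/12$ proof)}, preprints, github.com/openai/math, 2026.

\bibitem[Pat]{Pat} S. J. Patterson, {\em A cubic analogue of the theta series}, J. Reine Angew. Math. 296 (1977).

\bibitem[So]{Sono} K. Sono, {\em Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions}, arXiv:2612.41354.

\bibitem[We1]{We1} A. Weil, {\em Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. 73 (1952).

\bibitem[We2]{We2} A. Weil, {\em Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).

\bibitem[Wh]{Wh} I. Whitehead, {\em Multiple Dirichlet series for affine Weyl groups}, Ph.D. thesis, Columbia University, 2014.

\end{thebibliography}

\end{document}
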